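\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof that betting dominates\\
every rule for merging sequential e-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Vovk and Wang says that every Borel function that merges
sequential e-values is dominated by the final capital of a Borel betting
strategy. We prove it in about a page, by an induction that removes the last
e-value. The proof uses only two-point averages and Lusin's separation
theorem, whose classical two-paragraph proof we include. It needs no duality,
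discretization or measurable selection theorem.
\end{abstract}

\section{Introduction}

Write $\R_+=[0,\infty)$ and fix an atomless probability space.
Random variables $E_1,\dots,E_K$ with values in $\R_+$ are
\emph{sequential e-variables} if $\E[E_k\mid E_1,\dots,E_{k-1}]\le1$ almost
surely for each $k$. A Borel function $F:\R_+^K\to\R_+$ is an
\emph{se-merging function} if $\E[F(E_1,\dots,E_K)]\le1$ for all sequential
e-variables. A \emph{martingale merging function} is a function of the form
\begin{equation}\label{eq:mart}
  (e_1,\dots,e_K)\ \longmapsto\
  c\prod_{k=1}^K\bigl(1+s_k(e_1,\dots,e_{k-1})(e_k-1)\bigr),
\end{equation}
where $c\in[0,1]$ and the \emph{bets} $s_k:\R_+^{k-1}\to[0,1]$ are Borel.
The space $\R_+^0$ is a single point, so $s_1$ is a constant.

\begin{theorem}[Vovk and Wang {\cite[Theorem 1]{VW}}]\label{thm:main}
Every se-merging function is dominated, at every point of $\R_+^K$, by a
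martingale merging function.
\end{theorem}

We prove exactly this statement. The function $F$ need not be bounded,
monotone or continuous, and the bets we construct are Borel.

\subsection*{Earlier proofs}

\emph{The original argument.}
Vovk and Wang \cite{VW} run a backward recursion on a dyadic grid and apply
linear programming duality to finite truncations of the grid. They pass to the
limit twice and take the smallest bet that works. (The theorem also appears in
\cite[Chapter 8]{RW}.) For general Borel $F$ this argument needs
supplementing, because it sees only the values of $F$ at dyadic points. For
example, take $K=1$, with $F(e)=e$ at irrational $e$ and $F(e)=0$ otherwise.
This is an se-merging function, but the limit constructed from it is $0$.
Moreover, the smallest bet that works need not be Borel
(Section~\ref{sec:comp}).

\emph{Superhedging.}
Beiglb\"ock and Nutz \cite{BeN}, following Bouchard and Nutz \cite{BoN}, prove
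the analogous result for general martingale inequalities. Their argument uses
finitely supported laws, iterated concave envelopes and supergradients. It
gives universally measurable strategies, whereas Theorem~\ref{thm:main}
requires Borel ones.

\emph{Borel bets.}
Clerico \cite{C1} obtained Borel bets in the neighbouring problem of
$[0,1]$-valued observations with a fixed conditional mean. He proves a
one-round theorem by a two-point argument and then iterates it over time,
using a sandwich lemma for semianalytic functions to choose the bets
measurably. In \cite{C3} he extends this to finite-dimensional conditional
constraints, and notes that Theorem~\ref{thm:main} follows. This is the
simplest complete route to Theorem~\ref{thm:main} that we know of. It has four
parts.
\begin{enumerate}
\item[(1)] The bets are built forward in time, so that the capital stays above
a continuation value, which is a supremum over all laws of the future.
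Histories with zero capital are treated separately.
\item[(2)] A convex separation argument shows that a suitable bet exists after
each history.
\item[(3)] The continuation value is shown to be upper semianalytic. This
requires proving that the supremum is unchanged when restricted to finitely
branching laws.
\item[(4)] The bets are made Borel by the hyperplane selection theorem of
\cite{C2}. That theorem rests on the sandwich lemma (derived from Lusin's
theorem by successive approximations), on Novikov's separation theorem, and on
an induction on dimension.
\end{enumerate}

\subsection*{What is new}

The contribution is a shorter, self-contained proof of
Theorem~\ref{thm:main}. Two changes produce the saving.

First, we apply the theorem itself inductively, after removing the
\emph{last} variable by a supremum over three real parameters. Laws of the
whole future never have to be parametrized, and we never have to show that a
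supremum over all laws equals one over finitely supported laws. This replaces
(1) and (3).

Second, one formula, \eqref{eq:bet} below, gives both the existence of the
last bet and its Borel measurability. It comes directly from separating two
sets for each rational number. This replaces (2) and (4), and it also replaces
the one-round theorem and the sandwich lemma of \cite{C1}. We never divide by
the capital, so zero capital is not a special case.

The ingredients have precedents. Backward recursion over finitely supported
laws is in \cite{BeN}. The two-point argument and the idea of using Lusin's
theorem to get Borel bets are in \cite{C1}. Our elimination step is of
Fourier--Motzkin type: it does for time what the induction in \cite{C2} does
for dimension. Building a function from sets indexed by rationals is Urysohn's
device. The theorem of \cite{C3} also covers vector constraints and infinite
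horizons, and we do not reprove those extensions.

\section{The proof}\label{sec:proof}

A subset of $\R^n$ is \emph{analytic} if it is the projection of a Borel
subset of $\R^n\times\R^m$ for some $m$. We use one fact about such sets
\cite[Theorem 14.7]{Ke}, proved in Section~\ref{sec:lusin}.

\begin{lemma}[Lusin]\label{lem:lusin}
If $A,B\subseteq\R^n$ are disjoint analytic sets, then some Borel set contains
$A$ and is disjoint from $B$.
\end{lemma}

We need three definitions. As usual, $0\cdot\infty=0$.
\begin{itemize}
\item A \emph{coin} is a probability measure $p\delta_a+(1-p)\delta_b$ on
$\R_+$ with mean at most $1$. Whenever $a\le1<b$, there is a coin on $\{a,b\}$
with mean exactly $1$.
\item The only \emph{tree} of depth $0$ is the unit mass on $\R_+^0$. A tree
of depth $K\ge1$ is the law of $(x,e)\in\R_+^{K-1}\times\R_+$, where $x$ is
drawn from a tree of depth $K-1$ and $e$ is then drawn from a coin $\mu_x$.
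It is supported on at most $2^K$ points.
\item An \emph{envelope} (or upper semianalytic function) is a function
$F:\R_+^K\to[0,\infty]$ of the form $F(y)=\sup_{z\in Z}f(y,z)$, where $Z$ is a
nonempty Borel subset of a Euclidean space and $f:\R_+^K\times Z\to\R_+$ is
Borel.
\end{itemize}

Every se-merging function is an envelope, with $Z$ a single point. Every tree
has finite support, so it can be realized on our atomless space, and its
coordinates are then sequential e-variables. Hence Theorem~\ref{thm:main} is a
special case of the following statement.

\begin{theorem}\label{thm:tree}
Let $K\ge0$, and let $F$ be an envelope on $\R_+^K$ with $\int F\,dP\le1$ for
every tree $P$ of depth $K$. Then $F$ is dominated by a function
\eqref{eq:mart} with $c=1$.
\end{theorem}

\begin{proof}
We use induction on $K$. For $K=0$, $F$ is a number at most $1$, and the empty
product is $1$. Let $K\ge1$, and write $F(x,e)=\sup_{z\in Z}f(x,e,z)$ with
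$x\in\R_+^{K-1}$ and $e\in\R_+$.

\medskip\noindent\emph{Step 1: remove the last variable.} Put
\[
  G(x)=\sup_{\text{coins }\mu}\int F(x,e)\,\mu(de)
      =\sup_{a,b,p,z,z'}\bigl[p\,f(x,a,z)+(1-p)\,f(x,b,z')\bigr].
\]
The last supremum is over the Borel set given by $a,b\ge0$, $p\in[0,1]$,
$pa+(1-p)b\le1$ and $z,z'\in Z$. So $G$ is an envelope.

Let $Q$ be a tree of depth $K-1$. Attaching a coin $\mu_x$ to each of its
finitely many atoms $x$ gives a tree of depth $K$. These coins can be chosen
independently of one another, so
\[
  \int G\,dQ=\sup_{(\mu_x)}\ \sum_x Q(\{x\})\int F(x,e)\,\mu_x(de)\le1 .
\]
By induction, $G\le M$ for some martingale merging function $M$ of $K-1$
variables with $c=1$. This $M$ is finite and Borel, and
\begin{equation}\label{eq:coin}
  \int F(x,e)\,\mu(de)\le M(x)\qquad\text{for every $x$ and every coin $\mu$.}
\end{equation}
It remains to find a Borel function $s:\R_+^{K-1}\to[0,1]$ such that, for all
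$x$ and $e$, the inequality
\begin{equation}\label{eq:goal}
  F(x,e)\le M(x)\bigl(1+r(e-1)\bigr)
\end{equation}
holds with $r=s(x)$.

\medskip\noindent\emph{Step 2: no bet is both too small and too large.}
For $r\in[0,1]$ let
\[
  A_r=\{x:\ \eqref{eq:goal}\text{ fails for some }e>1\},\qquad
  B_r=\{x:\ \eqref{eq:goal}\text{ fails for some }e\le1\}.
\]
These sets are analytic. They are the projections of the parts $e>1$ and
$e\le1$ of the Borel set $\{(x,e,z): f(x,e,z)>M(x)(1+r(e-1))\}$.
Now apply \eqref{eq:coin} to three coins.
\begin{itemize}
\item For $a\le1$, the coin $\delta_a$ gives $F(x,a)\le M(x)$.
So $B_0=\emptyset$.
\item For $b>1$, the mean-one coin on $\{0,b\}$ gives $F(x,b)/b\le M(x)$,
since $F\ge0$. So $A_1=\emptyset$.
\item If \eqref{eq:goal} failed at both $a\le1$ and $b>1$, then averaging over
the mean-one coin $\mu$ on $\{a,b\}$ would give $\int F(x,e)\,\mu(de)>M(x)$.
So $A_r\cap B_r=\emptyset$.
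\end{itemize}

\noindent\emph{Step 3: define the bet.}
Let $D$ be the set of rationals in $[0,1]$. By Lemma~\ref{lem:lusin}, for each
$r\in D$ there is a Borel set $C_r$ that contains $A_r$ and is disjoint from
$B_r$. Since $B_0=A_1=\emptyset$, we may take $C_0=\R_+^{K-1}$ and
$C_1=\emptyset$. Define
\begin{equation}\label{eq:bet}
  s(x)=\sup\{r\in D:\ x\in C_r\}.
\end{equation}
Then $s=\sup_{r\in D}r\mathbf 1_{C_r}$ is Borel, with values in $[0,1]$.

Fix $x$. By definition, $s(x)$ is a limit of numbers $r\in D$ with $x\in C_r$.
For these $r$ we have $x\notin B_r$, so \eqref{eq:goal} holds for all $e\le1$.
Also, $s(x)$ is a limit of numbers $r\in D$ with $x\notin C_r$: take $r>s(x)$
if $s(x)<1$, and $r=1$ otherwise. For these $r$ we have $x\notin A_r$, so
\eqref{eq:goal} holds for all $e>1$. The right side of \eqref{eq:goal} is
continuous in $r$. Therefore \eqref{eq:goal} holds with $r=s(x)$ for every
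$e$, and we take $s_K=s$.
\end{proof}

\section{Proof of Lusin's lemma}\label{sec:lusin}

This is the classical argument (see \cite[Section 14]{Ke}). We include it so
that no part of the proof rests on a citation.

\begin{proof}[Proof of Lemma~\ref{lem:lusin}]
Consider the subsets of $\R^d$ that are continuous images of (possibly empty)
complete separable metric spaces. This class contains the closed sets. It is
closed under countable unions and intersections. Indeed, given continuous maps
$g_i:Y_i\to\R^d$, the union of their images is an image of the disjoint sum of
the $Y_i$. The intersection is the image under $(y_i)\mapsto g_1(y_1)$ of the
closed set $\{(y_i):g_1(y_1)=g_2(y_2)=\cdots\}\subseteq\prod_iY_i$. Open sets
are countable unions of closed sets, so the members whose complements are also
members form a $\sigma$-algebra containing the closed sets. Thus the class
contains every Borel set. Composing with projections, we get $A=g(Y)$ and
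$B=h(Y')$, where $g,h$ are continuous and $Y,Y'$ are complete separable metric
spaces.

For $U\subseteq Y$ and $V\subseteq Y'$, say that a Borel set \emph{separates}
$(U,V)$ if it contains $g(U)$ and is disjoint from $h(V)$. If $C_{ij}$
separates $(U_i,V_j)$ for all $i,j\in\mathbb N$, then
$\bigcup_i\bigcap_jC_{ij}$ separates $(\bigcup_iU_i,\bigcup_jV_j)$. Suppose
that $(Y,Y')$ cannot be separated. Every closed subset of $Y$ or $Y'$ is a
countable union of closed sets of diameter at most $1/k$. So we can
recursively choose decreasing closed sets $U_k\subseteq Y$ and
$V_k\subseteq Y'$, of diameter at most $1/k$, such that no pair $(U_k,V_k)$
can be separated. These sets are nonempty, because a pair with an empty member
can be separated. By completeness they shrink to points $y$ and $y'$, and
$g(y)\ne h(y')$ because $A\cap B=\emptyset$. By continuity, the ball with
centre $g(y)$ and radius $|g(y)-h(y')|/2$ separates $(U_k,V_k)$ for large $k$.
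This is a contradiction.
\end{proof}

\section{Complements}\label{sec:comp}

The proof of Theorem~\ref{thm:main} is complete, and nothing below is needed
for it.

A reduction to finitely supported laws is an input to the proof in \cite{C3};
see also the martingale Tchakaloff theorem of \cite{BeN}. Here it is a
consequence.

\begin{corollary}
A Borel function $F:\R_+^K\to\R_+$ is an se-merging function if and only if
$\int F\,dP\le1$ for every tree $P$ of depth $K$.
\end{corollary}

\begin{proof}
Necessity was noted before Theorem~\ref{thm:tree}. Conversely, that theorem
bounds $F$ by a product \eqref{eq:mart}. At sequential e-variables, each
factor is nonnegative and has conditional mean at most $1$ given the earlier
variables. So the product has mean at most $1$.
\end{proof}

\begin{remark}
If $F$ is continuous, or just lower semicontinuous, Lemma~\ref{lem:lusin} can
be dropped. In that case $G$ is again lower semicontinuous, as a supremum of
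such functions. A failure of \eqref{eq:goal} at some $e>1$ persists at nearby
rational $e$. So $A_r$ is Borel, and we can take $C_r=A_r$ for $0<r<1$.
\end{remark}

For general Borel $F$, however, any proof has to separate analytic sets,
already when $K=2$.

\begin{proposition}
Let $U,V\subseteq\R_+\times(0,1)$ be Borel sets whose projections $A,B$ onto
the first coordinate are disjoint. Define
\[
  F(x,e)=\begin{cases}
    e&\text{if }(x,e-1)\in U,\\
    1&\text{if }(x,e)\in V\text{ or }e=1,\\
    0&\text{otherwise.}
  \end{cases}
\]
Then $F$ is an se-merging function. Every function \eqref{eq:mart} that
dominates $F$ has $s_2=1$ on $A$ and $s_2=0$ on $B$.
\end{proposition}

\begin{proof}
The function $F$ is Borel. If $x\notin A$, then $F(x,e)\le1$ for all $e$. If
$x\notin B$, then $F(x,e)\le e$ for all $e$. Hence
$\int F(x,e)\,\nu(de)\le1$ for every $x$ and every law $\nu$ on $\R_+$ with
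mean at most $1$. Applying this to the conditional law of $E_2$ given $E_1$
shows that $F$ is an se-merging function.

Suppose that \eqref{eq:mart} dominates $F$. At the point $(0,1)$ we get
$c(1-s_1)\ge1$, so $c=1$ and $s_1=0$. Thus $F(x,e)\le1+s_2(x)(e-1)$
everywhere. If $x\in A$, then $F(x,e)=e$ for some $e>1$, which forces
$s_2(x)=1$. If $x\in B$, then $F(x,e)=1$ for some $e<1$, which forces
$s_2(x)=0$.
\end{proof}

Thus the Borel set $\{s_2=1\}$ contains $A$ and is disjoint from $B$. Now take
$V=\emptyset$, and choose $U$ so that $A$ is not Borel, as is possible by
Souslin's theorem \cite[Section 14]{Ke}. The smallest second bet that works is
then $\mathbf 1_A$, which is not Borel. This is why \eqref{eq:bet} uses the
sets $C_r$ and not the sets $A_r$.

\end{document}
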